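\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{{\sf H}}
\newcommand{\HZ}{{\sf HZ}}
\newcommand{\Id}{{\sf Id}}
\newcommand{\Tr}{\operatorname{\sf Trace}}
\newcommand{\spr}{\operatorname{\sf spr}}
\newcommand{\cw}[2]{#1\langle #2\rangle}
\newcommand{\wh}{\widehat}
\newcounter{cnd}
\newenvironment{cond}{\par\smallskip\refstepcounter{cnd}\noindent\quad{\upshape\bfseries Cond \thecnd:} }{\par\smallskip}
\newcommand{\Cd}[1]{{\upshape\bfseries Cond~\ref{#1}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

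\begin{document}

\begin{center}
{\Large\bf Markovian invariant distributions of probabilistic cellular automata with arbitrary transition matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Casse and Marckert characterised the positive rate probabilistic cellular automata, with two neighbours and a finite alphabet, that preserve a Markov chain indexed by the horizontal zigzag. We remove the positivity assumption. For every transition matrix and every prescribed support, we give an explicit criterion and we describe all the invariant zigzag chains.

We then treat Markov chains indexed by the line, for which a criterion on the transition matrix was known only for two letters. On both structures, and also for product measures, existence is equivalent to the vanishing of explicit polynomials in the transition probabilities. No inequality is needed, because the modulus of a complex solution of the invariance equations yields a probabilistic one. Finally, the existence problem is NP-hard on both structures.\\
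{\sf Keywords:} Probabilistic cellular automata, invariant distribution, Markov chain.\\
{\sf AMS classification:} Primary 37B15, 60K35; Secondary 60J10, 15B48.
\end{abstract}

\section{Introduction}

{\bf Foreword.} {\sf Colour the integers with finitely many colours, and redraw all the colours at once, each according to a law $T(a,b;\cdot)$ that depends on the colour $a$ of the cell and the colour $b$ of its right neighbour. For which $T$ is some Markov chain, indexed by space, an equilibrium of this dynamics?

The question can be asked for one line of the space-time diagram, or for the zigzag formed by two consecutive lines. For the zigzag, Casse and Marckert \cite{CM} answered it when all the entries of $T$ are positive. There is then a single candidate. When $T$ has zeros, the automaton may be trapped in a subshift, permute several subshifts, or conserve a quantity, and there may be a continuum of solutions. Theorem \ref{theo:HZ} covers all these cases. For the line, Theorems \ref{theo:line} and \ref{theo:alg} describe the solutions and decide their existence from $T$ alone, again for every $T$.}

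\medskip
We now fix the definitions. The alphabet is $E=\{0,\dots,\kappa\}$, and $q=\kappa+1\ge2$ is its size. A \emph{transition matrix} (TM) is an array $T(a,b;c)\geq0$, indexed by $E^3$, with $\sum_cT(a,b;c)=1$. It has \emph{positive rates} if no entry vanishes. The \emph{probabilistic cellular automaton} (PCA) with TM $T$ sends $X\in E^\Z$ to a random $Y\in E^\Z$ whose coordinates, given $X$, are independent, with $Y_i$ of law $T(X_i,X_{i+1};\cdot)$. If $X$ has law $\mu$, the law of $Y$ is denoted by $T\mu$.

\paragraph{Notation.} Words are non-empty, and $\mu(y)$ is the probability of reading the word $y$ at a given position. For a matrix $A$ indexed by $E$ and $x\in E^n$, the \emph{cyclic weight} of $x$ is
\[\cw Ax=A_{x_1,x_2}A_{x_2,x_3}\cdots A_{x_n,x_1}.\]
The vector $k(x)\in\Z^{E^2}$ counts the $n$ pairs $(x_i,x_{i+1})$, with $x_{n+1}=x_1$. We call $x$ a \emph{cycle} of $G\subset E^2$ if all these pairs are in $G$. The spectral radius is denoted by $\spr$.

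\subsection{The structures}
The line $\HH$ carries one configuration $X$. The horizontal zigzag $\HZ$ carries two consecutive configurations $(X,Y)$, read in the order $\dots,X_0,Y_0,X_1,Y_1,\dots$; the PCA replaces $(X,Y)$ by $(Y,Z)$, where $Z$ is the update of $Y$. So a law on $\HZ$ is invariant iff the law $\mu$ of $X$ satisfies $T\mu=\mu$ and $Y$ is distributed, given $X$, as the update of $X$.

As a tool we also use the PCA on $\Z/n\Z$. It is the finite Markov chain on $E^n$ with kernel
\[P_n(x,y)=\prod_{i=1}^nT(x_i,x_{i+1};y_i),\qquad x_{n+1}=x_1.\]

\subsection{Markov laws on each structure}
As in \cite{CM}, Markov laws are shift invariant. A \emph{Markov chain} (MC) on $\HH$ gives to $x_0\cdots x_n$ the probability $\rho_{x_0}\prod_{i<n} M_{x_i,x_{i+1}}$, where $M$ is a Markov kernel and $\rho M=\rho$. We set to zero the rows of $M$ at which $\rho$ vanishes. The \emph{support} of the MC is then $G=\{(a,b):M_{a,b}>0\}$. Neither irreducibility nor aperiodicity is assumed.

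A \emph{horizontal zigzag Markov chain} (HZMC) gives to $x_0y_0x_1\cdots y_{n-1}x_n$ the probability $\rho_{x_0}\prod_{i<n} D_{x_i,y_i}U_{y_i,x_{i+1}}$, where $D,U$ are Markov kernels and $\rho DU=\rho$. Its first line is a MC. By the kernel and the support of a HZMC we mean those of its first line.

\subsection{References and contributions of the present paper}

\subsubsection{Known results}\label{sec:known}
\underline{\sf Two letters.} By Belyaev, Gromak and Malyshev \cite{BGM} (see \cite[Section 1.3.1]{CM}), a positive rate TM on $\{0,1\}$ has an invariant MC on $\HH$ iff one of the following equalities holds:
\begin{equation}\label{eq:BGM}
\begin{gathered}
T(0,0;0)T(1,1;0)T(1,0;1)T(0,1;1)=T(1,1;1)T(0,0;1)T(0,1;0)T(1,0;0),\\
T(0,1;1)T(1,0;0)=T(1,1;0)T(0,0;1),\qquad T(1,0;1)T(0,1;0)=T(1,1;0)T(0,0;1).
\end{gathered}
\end{equation}
The two-letter case without positivity is also settled in that section of \cite{CM}.

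\smallskip\noindent\underline{\sf The zigzag.} The role of commuting pairs $(D,U)$ goes back to Vasilyev \cite{Vas} and Toom et al.\ \cite[Lemma 16.2]{Toom}. The main theorem of \cite{CM}, Theorem 2.6, turns it into a criterion on $T$ for positive rates. Theorem 2.9 there allows some zeros, provided that $T(a,b;0)>0$ and $T(0,0;c)>0$ for all $a,b,c$, and concerns chains of support $E^2$. The general case is left aside in \cite[Remark 2.5]{CM}. Casse \cite{Casse} extended the criterion to general alphabets, still for positive kernels, and Casse and Marcovici \cite{CMa} studied PCA with memory two.

\smallskip\noindent\underline{\sf The line.} Whether a \emph{given} MC is invariant can be checked on finitely many words, by an argument of Piatetski-Shapiro \cite[Theorem 16.3]{Toom}. Existence is therefore decidable by real quantifier elimination, which a priori produces inequalities as well as equations. Sufficient conditions for product measures are given by Mairesse and Marcovici \cite{MM}. A characterisation for more than two letters is left open in \cite[Section 2.4]{CM}, even for product measures. In higher dimension, the existence of an invariant product measure is undecidable, as shown by Marcovici and Taati \cite{MT}.

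\smallskip\noindent\underline{\sf Ideas used below.} Fredes and Marckert \cite{FM} found the invariant MC with positive kernel of continuous time particle systems by linear algebra on small cylinders, and Theorem \ref{theo:HZ} is in the same spirit. The identity between cyclic weights and Perron eigenvalues in Proposition \ref{pro:spec} appears, as a necessary condition under positive rates, in \cite[Proposition 2.14]{CM}; see also \cite{CU} for hidden Markov measures. The link between invariant Gibbs measures and conserved quantities is due, for surjective deterministic automata, to Kari and Taati \cite{KT}. Relative entropy is a classical tool here, and uniqueness of the invariant MC under positive rates follows from Dai Pra, Louis and Roelly \cite{DLR}. The map $\Phi$ of Section \ref{sec:line} is the order two local structure approximation of \cite{GVK}.

\subsubsection{Content}
Section \ref{sec:HZ} contains Theorem \ref{theo:HZ}, which extends \cite[Theorems 2.6 and 2.9]{CM} to all TM and all supports. Section \ref{sec:line} describes the invariant MC on the line and, for positive rates, identifies the only candidate. Section \ref{sec:alg} contains Theorem \ref{theo:alg}, the analogue of \eqref{eq:BGM} for every alphabet and every TM. Section \ref{sec:NP} shows that the existence problem is NP-hard. The main proofs are gathered in Section \ref{sec:proofs}.

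Two limits should be stated. On the line, we have no formula for the kernel as explicit as on the zigzag. And the polynomials of Theorem \ref{theo:alg}, although explicit, are far too large for direct computation.

\section{Algebraic criteria for Markovianity}

\subsection{Markov chains: classical facts and notation}
For every complex square matrix $A$,
\begin{equation}\label{eq:spr}
\spr A=\lim_{j}\|A^j\|^{1/j}=\limsup_j|\Tr A^j|^{1/j}.
\end{equation}
If $|A|\le B$ entrywise, then $\spr A\le\spr B$. If $B\geq0$, then $\spr B$ is an eigenvalue of $B$; it is at least each diagonal entry and at most the sum of all entries.

A set $G\subset E^2$ is \emph{recurrent} if it is non-empty and each of its edges lies on a cycle. Its \emph{components} are its strongly connected components, letters that meet no edge being ignored. A \emph{weight matrix} is a non-negative matrix $W$ with recurrent support. On a component $K$, let $\lambda_K$ be the Perron eigenvalue of $W$, and $\ell,r$ its positive left and right eigenvectors, with $\sum_{a\in K}\ell_ar_a=1$. The \emph{normalisation} of $W$ is
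\[\wh W_{a,b}=\frac{W_{a,b}\,r_b}{\lambda_K\,r_a}\quad\text{for }a,b\text{ in a same component }K,\]
and $\wh W_{a,b}=0$ otherwise. The MC with kernel $\wh W$ on $K$ is ergodic, and its law is
\begin{equation}\label{eq:muK}
\mu_K(x_0\cdots x_n)=\lambda_K^{-n}\,\ell_{x_0}r_{x_n}\prod_{i<n}W_{x_i,x_{i+1}} .
\end{equation}
The kernel $M$ of a MC is a weight matrix with $\wh M=M$. The MC with kernel $\wh W$ are the mixtures $\sum_K\alpha_K\mu_K$ with all $\alpha_K>0$.

\begin{lem}\label{lem:perm}
The MC $\sum_K\alpha_K\mu_K$ is invariant iff there is a permutation $\sigma$ of the components with $T\mu_K=\mu_{\sigma K}$ and $\alpha_{\sigma K}=\alpha_K$ for all $K$.
\end{lem}
\begin{proof}
The law $T\mu_K$ is a factor of the product of $\mu_K$ with an i.i.d.\ process, so it is ergodic. The $\mu_K$ are distinct and ergodic. The claim follows from the uniqueness of the ergodic decomposition.
\end{proof}

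For a complex matrix $W$, a letter $c$ and a word $y\in E^n$, put
\[Q^W_c=\big[\,W_{a,b}\,T(a,b;c)\,\big]_{a,b\in E},\qquad Q^W_y=Q^W_{y_1}\cdots Q^W_{y_n}.\]
Up to conjugation these are the matrices of \cite[Section 2.4.1]{CM}. Expanding the product gives
\begin{equation}\label{eq:trace}
\Tr Q^W_y=\sum_{x\in E^n}\cw Wx\,P_n(x,y).
\end{equation}

The next lemma restates the classical factorisation behind HZMC.

\begin{lem}\label{lem:rank}
A MC with kernel $M$ and marginal $\rho$ is the first line of an invariant HZMC iff it is invariant on $\HH$ and every $Q_c^M$ has rank at most $1$. This HZMC is then unique, and for $\rho_a,\rho_c>0$,
\begin{equation}\label{eq:DU}
D_{a,c}=\sum_bM_{a,b}T(a,b;c),\qquad U_{c,b}=\frac1{\rho_c}\sum_a\rho_aM_{a,b}T(a,b;c).
\end{equation}
\end{lem}
\begin{proof}
The joint law of the MC and of its update gives to $x_0y_0\cdots y_{n-1}x_n$ the probability $\rho_{x_0}\prod_{i<n}(Q^M_{y_i})_{x_i,x_{i+1}}$. If it is a HZMC, then $(Q_c^M)_{a,b}=D_{a,c}U_{c,b}$ when $\rho_a>0$, and the other rows vanish. Conversely, a non-negative matrix $Q_c^M$ of rank at most $1$ can be written $[D_{a,c}U_{c,b}]_{a,b}$ with $U_{c,\cdot}$ a probability vector. Summing over $b$ gives the formula for $D$, whose rows therefore sum to $1$ where $\rho_a>0$. So the joint law is a HZMC. Invariance gives $\rho D=\rho$, whence the formula for $U$.
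\end{proof}

\begin{rem}\label{rem:block}
Suppose that $T$ permutes the laws $\mu_K$ of a weight matrix $W$. Each letter $c$ is then produced by the edges of at most one component. So $Q_c^W$ vanishes outside one block $K\times K$, and $Q_c^{\wh W}$ is obtained from it by multiplying rows and columns by positive numbers. The two matrices have the same rank.
\end{rem}

\subsection{Markovianity on $\HZ$ for an arbitrary transition matrix: complete solution}\label{sec:HZ}
Let $G$ be recurrent. The first two conditions involve only $G$ and the positions of the zeros of $T$.

\begin{cond}\label{c:rect}
for every $c$, the set $R_c=\{(a,b)\in G:T(a,b;c)>0\}$ is a product $I_c\times J_c$, possibly empty.
\end{cond}
\begin{cond}\label{c:rec}
for every $n\le q$, the set of cycles of $G$ of length $n$ is a union, possibly empty, of recurrent classes of $P_n$.
\end{cond}

Assume that both hold. For a cycle $x$ of $G$ of length $n\le q$, let $\pi_n(x)$ be its mass under the stationary law of its class. By the Markov chain tree theorem, this is an explicit rational function of $T$. We form a finite list of pairs $(k_i,t_i)\in\Z^G\times(0,\infty)$, of two types.
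\begin{enumerate}[(I)]
\item For every $c$, all $a,a'\in I_c$ and all $b,b'\in J_c$, take
\[k=\mathbf 1_{(a,b)}+\mathbf 1_{(a',b')}-\mathbf 1_{(a,b')}-\mathbf 1_{(a',b)},\qquad t=\frac{T(a,b';c)\,T(a',b;c)}{T(a,b;c)\,T(a',b';c)}.\]
\item For every $n\le q$ and all cycles $x,y$ of $G$ in a same class of $P_n$, take
\[k=k(x)-k(y),\qquad t=\pi_n(x)/\pi_n(y).\]
\end{enumerate}
\begin{cond}\label{c:bin}
$\prod_it_i^{z_i}=1$ for all integers $(z_i)$ such that $\sum_iz_ik_i=0$.
\end{cond}
It is enough to test \Cd{c:bin} on a basis of the lattice of such $(z_i)$, so it consists of finitely many rational identities in $T$.

\begin{theo}\label{theo:HZ}
Let $T$ be any TM and $G$ a recurrent set. The PCA has an invariant HZMC with support $G$ iff \Cd{c:rect}, \Cd{c:rec} and \Cd{c:bin} hold.

In this case the linear system
\begin{equation}\label{eq:lin}
k_i\cdot w=\log t_i\quad\text{for all }i,\qquad w\in\R^G,
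\end{equation}
has solutions. The kernels of the invariant HZMC with support $G$ are exactly the matrices $\wh W$, where $W=e^w$ on $G$, $W=0$ elsewhere, and $w$ solves \eqref{eq:lin}.
\end{theo}

Lemma \ref{lem:perm} and \eqref{eq:DU} then give $\rho$, $D$ and $U$. Every HZMC has a recurrent support, so the theorem lists all the invariant HZMC of $T$.

\begin{rem}\label{rem:pos}
For positive rates, only $G=E^2$ can occur, and \Cd{c:rect} and \Cd{c:rec} hold. Type (I) with $c=0$ forces $W_{a,b}=u_av_b/T(a,b;0)$ for some $u,v$. Type (II) with $n=1$ forces $W_{a,a}$ to be proportional to $\pi_1(a)$. Up to a scalar and a diagonal conjugation, therefore,
\[W_{a,b}=\pi_1(a)\,\frac{T(a,a;0)}{T(a,b;0)} .\]
This is the transpose of the matrix $X$ of \cite[Theorem 2.6]{CM}. The other relations of types (I) and (II) correspond to the two conditions of that theorem.
\end{rem}

\begin{exa}
Let $E=\Z/3\Z$ and $0<s<1$, and put
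\[T(a,a;a)=T(a,a+2;a+1)=1,\qquad T(a,a+1;a+1)=s,\qquad T(a,a+1;a)=1-s.\]
No letter can be produced by all pairs, so \cite[Theorem 2.9]{CM} does not apply. Let $R$ be the matrix of $a\mapsto a+1$, and take $D=(1-d)\Id+dR$ and $U=(1-u)\Id+uR$ with $0<d,u<1$. With $\rho$ uniform, this HZMC is invariant as soon as $\frac{d(1-u)}{u(1-d)}=\frac s{1-s}$. There is thus a continuum of solutions, all of support $E^2$. It reflects the conservation of the winding number of cycles around $\Z/3\Z$.
\end{exa}

\subsection{Markov invariant distributions on the line}\label{sec:line}
The following proposition underlies all the results of Section 2. Its point is that a one-sided inequality, with no boundary vector and no normalisation, already forces invariance.

\begin{pro}\label{pro:spec}
For any TM $T$ and any weight matrix $W$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cw Wy\le\spr Q^W_y$ for all words $y$;
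\item $\cw Wy=\spr Q^W_y$ for all words $y$;
\item there is a permutation $\sigma$ of the components with $T\mu_K=\mu_{\sigma K}$ and $\lambda_{\sigma K}=\lambda_K$ for all $K$.
\end{enumerate}
\end{pro}

By Lemma \ref{lem:perm}, these properties imply that $\wh W$ is the kernel of an invariant MC, and they hold for the kernel of every invariant MC.

Call $f\in\R^G$ \emph{conserved} if $f\cdot k(x)=f\cdot k(y)$ for all cycles $x,y$ of $G$, of a same length $n$, with $P_n(x,y)>0$. It suffices to check this for $n\le q^2$. Indeed, a longer pair $(x,y)$ repeats a value of $(x_{i+1},y_i)$, and splits there into two shorter pairs of the same kind.

Let $\mathcal P$ be the polytope of laws $p$ on $E^2$ whose two marginals are equal, say to $\rho$. Let $\mu_p$ be the MC under which two neighbouring cells have law $p$, and let $\Phi(p)$ be the law of two neighbouring cells under $T\mu_p$:
\[\Phi(p)_{c,d}=\sum_{a,b,e:\ \rho_b>0}\frac{p_{a,b}\,p_{b,e}}{\rho_b}\,T(a,b;c)\,T(b,e;d).\]
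The map $\Phi:\mathcal P\to\mathcal P$ is continuous, so it has a fixed point by Brouwer's theorem.

\begin{theo}\label{theo:line}
Let $T$ be any TM having an invariant MC on $\HH$ with kernel $M$ and support $G$.
\begin{enumerate}[(a)]
\item The kernels of the invariant MC with support $G$ are exactly the normalisations of the matrices $[M_{a,b}e^{f(a,b)}]$, where $f$ is conserved.
\item For every fixed point $p$ of $\Phi$ carried by $G$, the MC $\mu_p$ is invariant.
\end{enumerate}
\end{theo}

For positive rates this gives, on the line, a statement of the same shape as \cite[Theorem 2.6]{CM}: one candidate, defined from $T$, and one finite test.

\begin{cor}\label{cor:pos}
Let $T$ have positive rates, and let $p$ be any fixed point of $\Phi$. The PCA has an invariant MC on $\HH$ iff $T\mu_p$ and $\mu_p$ agree on the words of length at most $\kappa+2$.

In this case $p$ is the only fixed point and $\mu_p$ is the only invariant MC. Moreover, its kernel is the normalisation of a matrix with entries in the field generated over $\mathbb Q$ by the entries of $T$.
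\end{cor}

\subsection{Polynomial equations on the transition matrix}\label{sec:alg}
We now eliminate both the kernel and the support. Regard the entries of $M$ as $q^2$ indeterminates, and put
\[L=q^24^q,\qquad e=(qL)^{q^2},\qquad N=q!\,q^3e.\]
For a word $y$, let $F_y=\det\big(\cw My\,\Id-Q_y^M\big)$. Consider three finite families of polynomials:
\begin{itemize}\itemsep0em
\item $\mathcal F_{\HH}$ consists of the $F_y$ with $|y|\le L$;
\item $\mathcal F_{\HZ}$ consists of $\mathcal F_\HH$ and the $2\times2$ minors of the matrices $Q_c^M$;
\item $\mathcal F_{\sf iid}$ consists of $\mathcal F_\HH$ and the $2\times2$ minors of $M$.
\end{itemize}
A monomial $\prod M_{a,b}^{k_{a,b}}$ is \emph{balanced} if $\sum_bk_{a,b}=\sum_bk_{b,a}$ for all $a$. For $\star\in\{\HH,\HZ,{\sf iid}\}$, define a matrix $\mathcal M_\star(T)$ as follows. Its columns are indexed by the balanced monomials of degree $N$. Its rows are the coefficient vectors of the products $gF$ that involve only such monomials, where $F\in\mathcal F_\star$ and $g$ is a monomial. The entries of $\mathcal M_\star(T)$ are polynomials in $T$ with integer coefficients.

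\begin{theo}\label{theo:alg}
Let $T$ be any TM, and let $\star=\HH$ (resp.\ $\HZ$, ${\sf iid}$). The following are equivalent:
\begin{enumerate}[(i)]
\item the PCA has an invariant MC on $\HH$ (resp.\ an invariant HZMC, an invariant product measure);
\item the family $\mathcal F_\star$ has a common zero $M\in\CC^{E\times E}$ such that $\cw My\neq0$ for some word $y$;
\item the columns of $\mathcal M_\star(T)$ are linearly dependent.
\end{enumerate}
\end{theo}

Condition $(iii)$ is the vanishing of minors. So in each of the three cases, the TM that have an invariant law of the given type are exactly the TM lying on an algebraic variety defined over $\mathbb Q$. This holds on the whole polytope of TM, boundary included.

\section{The cost of finding the support}\label{sec:NP}
Theorem \ref{theo:HZ} treats one support at a time, and Theorem \ref{theo:alg} avoids supports at the price of a very large matrix. Unless ${\sf P}={\sf NP}$, no criterion valid for all TM can be checked in polynomial time.

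\begin{theo}\label{theo:NP}
Given an alphabet and a TM with entries in $\{0,\frac14,\frac12,\frac34,1\}$, it is NP-hard to decide whether there is an invariant HZMC. The same is true for invariant MC on $\HH$.
\end{theo}
\begin{proof}
Take a formula in conjunctive normal form, with variables indexed by $i\in\{1,\dots,m\}$ and clauses indexed by $j\in\Z/h\Z$. The successor of $i=m$ is $1$. Let $\chi(i,j,v)=1$ if giving the value $v\in\{0,1\}$ to variable $i$ satisfies clause $j$, and $\chi(i,j,v)=0$ otherwise.

The alphabet consists of $\Gamma=\{g_0,g_1\}$ and of the letters $(i,j,v,s)$ with $v,s\in\{0,1\}$. A pair is \emph{legal} if it has the form $\big((i,j,v,s),(i+1,j+1,v',s')\big)$, with $s=1$ when $i=1$. The rule is the following.
\begin{itemize}\itemsep0em
\item A legal pair produces $(i,j+1,v,s'')$, where $s''=\max(\chi(i,j+1,v),s')$ if $i<m$, and $s''=\chi(m,j+1,v)$ if $i=m$.
\item A pair in $\Gamma^2$ produces a letter of $\Gamma$. This letter is $g_1$ with probability $\frac14$ for the pair $(g_1,g_1)$, and with probability $\frac12$ for the three others.
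\item Any other pair produces $g_0$.
\end{itemize}
The rule on $\Gamma$ satisfies none of the equalities \eqref{eq:BGM}, so it has no invariant MC.

Suppose that $(v_i)$ satisfies the formula. Put $a_{i,j}=(i,j,v_i,\max_{i'\ge i}\chi(i',j,v_{i'}))$. The pair $(a_{i,j},a_{i+1,j+1})$ is legal and produces $a_{i,j+1}$. The commuting permutations $D:a_{i,j}\mapsto a_{i,j+1}$ and $U:a_{i,j}\mapsto a_{i+1,j}$, with $\rho$ uniform on the $a_{i,j}$, define an invariant HZMC. Its first line is an invariant MC.

Conversely, let $X$ be an invariant MC and $Y$ its update. Then
\[\PP(X_0\in\Gamma)=\PP(X_1\in\Gamma)=\PP(Y_0\in\Gamma)=\PP\big((X_0,X_1)\text{ is not legal}\big).\]
The last event contains the first two, so the three coincide almost surely. Hence either $X\in\Gamma^\Z$, or all the pairs of $X$ are legal; and $Y\in\Gamma^\Z$ iff $X\in\Gamma^\Z$. If $X\in\Gamma^\Z$ had positive probability, conditioning on it would give an invariant MC for the rule on $\Gamma$. So almost surely all pairs are legal, at all times.

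Follow $m$ consecutive cells with first coordinates $1,\dots,m$. Their values $v_i$ never change, and their clause indices increase by one at each step. By downward induction on $i$, from time $m-i+1$ on, the last coordinate of the $i$th cell is $\max_{i'\geq i}\chi(i',j,v_{i'})$, where $j$ is its current clause index. For $i=1$ this coordinate equals $1$ by legality, and $j$ runs through all the clauses. So $(v_i)$ satisfies the formula.
\end{proof}

\section{Proofs of Theorems \ref{theo:HZ}, \ref{theo:line} and \ref{theo:alg}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{pro:spec}}
The matrix $Q_y^W$ is block diagonal, with one block $Q_y^K$ per component. Let $\|\cdot\|$ be the sum of the moduli of the entries. By \eqref{eq:muK}, there is a constant $C$, depending only on $W$, such that
\begin{equation}\label{eq:comp}
C^{-1}\lambda_K^{|y|}\,T\mu_K(y)\le\|Q_y^K\|\le C\lambda_K^{|y|}\,T\mu_K(y)\qquad\text{for all }y\text{ and }K.
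\end{equation}

$(iii)\Rightarrow(ii)$. Apply \eqref{eq:comp} to the powers $y^j$. By \eqref{eq:spr},
\[\spr Q_y^K=\lambda_{\sigma K}^{|y|}\lim_j\mu_{\sigma K}(y^j)^{1/j}.\]
By \eqref{eq:muK}, this equals $\cw Wy$ if $y$ is a cycle in $\sigma K$, and $0$ otherwise. Take the maximum over $K$.

$(ii)\Rightarrow(i)$ is clear.

$(i)\Rightarrow(iii)$. Multiplying $W$ by a scalar preserves $(i)$ and $(iii)$, so assume that $\max_K\lambda_K=1$. Call $K$ \emph{dominant} if $\lambda_K=1$, and fix such a $K$. A word $v\in E^n$ with $\mu_K(v)>0$ can be extended, by at most $q$ letters, to a cycle $y$ in $K$. Using \eqref{eq:muK}, then $(i)$, then \eqref{eq:comp}, we get
\begin{equation}\label{eq:dom}
\mu_K(v)\le C_1\cw Wy\le C_1\|Q_y^W\|\le C_2\sum_{K'}\lambda_{K'}^{n}\,T\mu_{K'}(v),
\end{equation}
with constants independent of $n$ and $v$. The last step also uses $\lambda_{K'}\le1$ and $T\mu_{K'}(y)\le T\mu_{K'}(v)$.

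Suppose that $\mu_K\ne T\mu_{K'}$ for every dominant $K'$. These laws are ergodic. By the ergodic theorem, there are sets $A_n\subset E^n$ with $\mu_K(A_n)\to1$ and $T\mu_{K'}(A_n)\to0$ for every dominant $K'$. Summing \eqref{eq:dom} over $v\in A_n$ and letting $n\to\infty$ gives $1\le0$. So every dominant $\mu_K$ is the image of a dominant $\mu_{K'}$. They are finitely many, hence $T$ permutes them.

In particular, edges of dominant components only produce letters of dominant components. If $y$ is a cycle in another component, the dominant blocks of $Q_y^W$ thus vanish. So $(i)$ remains true once the dominant components are deleted from $W$, and we conclude by induction on the number of components. \qed

\subsection{Proof of Theorem \ref{theo:HZ}}
For a weight matrix $W$ with support $G$, consider the two properties
\begin{enumerate}[(A)]\itemsep0em
\item every $Q_c^W$ has rank at most $1$;
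\item $\Tr Q_y^W=\cw Wy$ for all words $y$ of length at most $q$.
\end{enumerate}
The support of $Q_c^W$ is $R_c$. A non-negative matrix has rank at most $1$ iff its support is a product set on which all $2\times2$ minors vanish. So (A) holds iff \Cd{c:rect} holds and $w=\log W$ solves the equations \eqref{eq:lin} of type (I).

By \eqref{eq:trace}, (B) says that the measure $x\mapsto\cw Wx$ is stationary for $P_n$, for each $n\le q$. Its support is the set of cycles of $G$ of length $n$. The stationary measures of a finite chain are the non-negative combinations of the stationary laws of its recurrent classes. So (B) holds iff \Cd{c:rec} holds and $w$ solves the equations of type (II).

The system \eqref{eq:lin} is solvable iff $\sum z_i\log t_i=0$ for all real $(z_i)$ with $\sum z_ik_i=0$. The space of these $(z_i)$ has an integer basis, so this is \Cd{c:bin}. It remains to relate (A) and (B) to invariance.

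Let $M$ be the kernel of an invariant HZMC with support $G$. By Lemma \ref{lem:rank}, $M$ satisfies (A). Every $Q_y^M$ is then non-negative of rank at most $1$, so $\Tr Q_y^M=\spr Q_y^M$. This equals $\cw My$ by Proposition \ref{pro:spec}. Hence $M=\wh M$ satisfies (B).

Conversely, let $W$ satisfy (A) and (B). Write $(Q_c^W)_{a,b}=D_{a,c}U_{c,b}$ for some non-negative matrices $D$ and $U$. Then $\Tr Q_y^W=\cw{(UD)}y$ for every $y$. A word $y$ longer than $q$ repeats a letter. It splits there into two shorter words $y',y''$ such that $\cw Ay=\cw A{y'}\cw A{y''}$ for every matrix $A$. By induction, (B) extends to all words:
\[\spr Q_y^W=\Tr Q_y^W=\cw{(UD)}y=\cw Wy.\]
By Proposition \ref{pro:spec}, $\wh W$ is the kernel of an invariant MC. By Remark \ref{rem:block} and Lemma \ref{lem:rank}, this MC is the first line of an invariant HZMC. \qed

\subsection{Proofs of Theorem \ref{theo:line} and Corollary \ref{cor:pos}}
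\begin{proof}[Proof of Theorem \ref{theo:line}]
$(a)$ For $f\in\R^G$ and $\theta\in\R$, let $W_\theta=[M_{a,b}e^{\theta f(a,b)}]$. For a cycle $y$ of $G$ of length $n$, \eqref{eq:spr} and \eqref{eq:trace} give
\begin{equation}\label{eq:psi}
\psi_y(\theta):=\log\spr Q_y^{W_\theta}=\limsup_j\frac1j\log\sum_{x\in E^{nj}}\cw Mx\,e^{\theta f\cdot k(x)}P_{nj}(x,y^j),
\end{equation}
where only cycles $x$ of $G$ contribute. By Proposition \ref{pro:spec}, $\psi_y(0)=\log\cw My$.

If $f$ is conserved, then $f\cdot k(x)=j\,f\cdot k(y)$ in every non-zero term of \eqref{eq:psi}. So $\psi_y(1)=\log\cw{W_1}y$. Thus $W_1$ satisfies $(i)$ of Proposition \ref{pro:spec}, which is trivial for words that are not cycles of $G$, and $\wh W_1$ is the kernel of an invariant MC.

Conversely, let $M'$ be the kernel of an invariant MC with support $G$, and take $f=\log M'-\log M$ on $G$. By \eqref{eq:psi}, $\psi_y$ is convex. It agrees at $\theta=0$ and $\theta=1$ with the affine function $\theta\mapsto\log\cw{W_\theta}y$, so it lies above that function outside $(0,1)$. For $\theta\notin(0,1)$, the matrix $W_\theta$ therefore satisfies $(i)$ of Proposition \ref{pro:spec}, and hence $(ii)$. The spectral radius is at least each diagonal entry, so for all cycles $x,y$ of $G$ of length $n$,
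\[\cw My\,e^{\theta f\cdot k(y)}=\spr Q_y^{W_\theta}\ge\cw Mx\,e^{\theta f\cdot k(x)}P_n(x,y).\]
If $P_n(x,y)>0$, letting $\theta\to+\infty$ and $\theta\to-\infty$ gives $f\cdot k(x)=f\cdot k(y)$.

$(b)$ Let $\mu$ be the given invariant MC. Let $\nu$ be shift invariant, with entropy rate $h(\nu)$, and with law $p$ on two neighbouring cells. As $p$ is carried by $G$, the relative entropy per site of $\nu$ with respect to $\mu$ is finite, and
\[h(\nu\,|\,\mu)=-h(\nu)-\sum_{(a,b)\in G}p_{a,b}\log M_{a,b}.\]
This applies to $\nu=\mu_p$ and, since $\Phi(p)=p$, to $\nu=T\mu_p$. The update of $n$ consecutive cells depends on $n+1$ cells only. The data processing inequality and $T\mu=\mu$ therefore give $h(T\mu_p\,|\,\mu)\le h(\mu_p\,|\,\mu)$, that is, $h(T\mu_p)\ge h(\mu_p)$.

Under $T\mu_p$, the conditional entropy of a cell given the $n$ preceding ones is non-increasing in $n$. It equals $h(\mu_p)$ for $n=1$ and tends to $h(T\mu_p)$, so it is constant. This is the Markov property, and so $T\mu_p=\mu_p$.
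\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
With positive rates, every fixed point of $\Phi$ and every invariant MC has support $E^2$. By Theorem \ref{theo:line}$(b)$, there is an invariant MC iff $\mu_p$ is invariant. By Piatetski-Shapiro's criterion (\cite[Theorem 16.3]{Toom}, \cite[Proposition 2.13]{CM}), a MC with positive marginal is invariant iff it agrees with its image on the words of length at most $\kappa+2$.

Suppose that this holds, and let $M$ be the kernel of $\mu_p$. The matrix
\[V_{a,b}=\frac{\cw M{0ab}}{\cw M{00b}}=\frac{M_{0,a}M_{a,b}}{M_{0,0}M_{0,b}}\]
is a multiple of a diagonal conjugate of $M$, so $\wh V=M$. All the entries of $P_n$ are positive. For a conserved $f$, the number $f\cdot k(x)$ thus depends only on $|x|$, and multiplying $M$ by $e^f$ does not change $V$. By Theorem \ref{theo:line}, the invariant MC is unique, and so is the fixed point.

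Let $\mathbb K$ be the field generated by the entries of $T$, and $\tau$ an automorphism of $\CC$ fixing $\mathbb K$ pointwise. Let $M^\tau$ be the image of $M$, and $W=|M^\tau|$ entrywise. By Proposition \ref{pro:spec}, $\cw My$ is an eigenvalue of $Q_y^M$, so $\cw{M^\tau}y$ is an eigenvalue of $Q_y^{M^\tau}$. As $|Q_y^{M^\tau}|\le Q_y^W$, we get $\cw Wy\le\spr Q_y^W$ for all $y$. Hence equality holds, and $\wh W=M$ by uniqueness.

We use Wielandt's theorem \cite[Theorem 8.4.5]{HJ}: if $B$ is positive, $|A|\le B$, and $\omega\spr B$ is an eigenvalue of $A$ with $|\omega|=1$, then $A$ is similar to $\omega B$. It gives $\Tr Q_y^{M^\tau}=\omega\Tr Q_y^W$, where $\omega=\cw{M^\tau}y/\cw Wy$. By \eqref{eq:trace} and the equality case of the triangle inequality, $\cw{M^\tau}x=\omega\cw Wx$ for all $x$ of the same length as $y$. Therefore
\[\tau(V_{a,b})=\cw W{0ab}/\cw W{00b}=V_{a,b}.\]
This holds for every $\tau$, so $V_{a,b}\in\mathbb K$.
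\end{proof}

\subsection{Proof of Theorem \ref{theo:alg}}
We first bound the length of the words that need to be tested.

\begin{lem}\label{lem:len}
If a complex matrix $M$ satisfies $F_y=0$ for $|y|\le L$, then it satisfies $F_y=0$ for all $y$.
\end{lem}
\begin{proof}
With $\Lambda^j$ the $j$th exterior power,
\[F_y=\sum_{j=0}^q(-1)^j\,\cw My^{q-j}\,\Tr\Lambda^jQ_y^M.\]
Let $M^{(m)}$ be the entrywise $m$th power of $M$, with $0^0=1$, and let $\Pi_c$ be the diagonal projector on the letter $c$. Then $\cw My^m=\Tr\prod_i\Pi_{y_i}M^{(m)}$. Put
\[B_c=\bigoplus_{j=0}^q\big(\Pi_cM^{(q-j)}\big)\otimes\Lambda^jQ_c^M,\qquad B_y=B_{y_1}\cdots B_{y_n}.\]
These matrices have size $q2^q$, and $F_y$ is a fixed linear form evaluated at $B_y$. The spaces spanned by $\{B_y:|y|\le n\}$ increase with $n$, and remain constant as soon as two consecutive ones coincide. Their dimension is at most $(q2^q)^2=L$. So the words of length at most $L$ span them all.
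\end{proof}

$(i)\Rightarrow(ii)$. Take for $M$ the kernel of the invariant law. By Proposition \ref{pro:spec}, $\cw My=\spr Q_y^M$ is an eigenvalue of $Q_y^M$, so $F_y=0$. For a HZMC the minors of the $Q_c^M$ vanish by Lemma \ref{lem:rank}. For a product measure, $M$ has rank $1$.

\smallskip
$(ii)\Rightarrow(i)$. By Lemma \ref{lem:len}, $\cw My$ is an eigenvalue of $Q_y^M$ for every $y$. Therefore
\[\cw{|M|}y\le\spr Q_y^M\le\spr Q_y^{|M|}.\]
Let $W$ be obtained from $|M|$ by setting to zero the entries whose edge lies on no cycle of the support. Some cyclic weight of $M$ is non-zero, so $W$ is a weight matrix. This operation changes no cyclic weight. By \eqref{eq:trace} and \eqref{eq:spr}, it does not change $\spr Q_y$ either. By Proposition \ref{pro:spec}, $\wh W$ is the kernel of an invariant MC, which settles the case $\star=\HH$.

If $\star=\HZ$, then $Q_c^M$, and hence $|Q_c^M|$, has rank at most $1$. By Remark \ref{rem:block}, $Q_c^W$ lives on one block $K\times K$. There it coincides with $|Q_c^M|$. So $Q_c^{\wh W}$ has rank at most $1$, and Lemma \ref{lem:rank} applies.

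If $\star={\sf iid}$, then $|M|_{a,b}=u_av_b$ for some non-negative $u,v$. The only component is $\{a:u_av_a>0\}$. On it, $\wh W$ is stochastic of rank $1$, so its rows are equal and the MC is a product measure.

\smallskip
$(ii)\Rightarrow(iii)$. Evaluating the balanced monomials of degree $N$ at $M$ gives a vector annihilated by every row of $\mathcal M_\star(T)$. There is a word $\gamma$ with distinct letters and $\cw M\gamma\ne0$. Its length divides $N$, so $\cw M\gamma^{N/|\gamma|}$ is a non-zero coordinate of this vector.

\smallskip
$(iii)\Rightarrow(ii)$. We use Koll\'ar's effective Nullstellensatz \cite[Corollary 1.7]{Kol} in the following form. If an ideal of $\CC[z_1,\dots,z_m]$ is generated in degree at most $d$, with $d\ge4$, and if $g$ vanishes on its zero set, then $g^{d^m}$ belongs to the ideal. (Generators of degree $2$, excluded in \cite{Kol}, may be replaced by their squares.)

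Suppose that $(ii)$ fails, and let $\mathcal I$ be the ideal generated by $\mathcal F_\star$ for the given $T$. Its generators have degree at most $qL$, and every monomial $\cw M\gamma$ vanishes on its zero set. So $\cw M\gamma^e\in\mathcal I$ for all words $\gamma$.

The exponent of a balanced monomial is an integer circulation on $E^2$. Subtract repeatedly the largest possible multiple of a simple cycle of its support. Each step removes an edge, so the exponent is a sum $\sum_jn_jk(\gamma_j)$ of at most $q^2$ terms, with $|\gamma_j|\le q$. If the degree is $N\geq q^3e$, some $n_j$ is at least $e$. So every balanced monomial of degree $N$ belongs to $\mathcal I$.

Give $M_{a,b}$ the degree $(1,\mathbf 1_a-\mathbf 1_b)\in\Z\times\Z^E$. The balanced monomials of degree $N$ are those of degree $(N,0)$. The minors in $\mathcal F_\star$ are homogeneous for this grading. So is $F_y$, because replacing $M$ by $t\Delta M\Delta^{-1}$, with $\Delta$ diagonal, multiplies it by $t^{q|y|}$. The part of $\mathcal I$ of degree $(N,0)$ is therefore spanned by the rows of $\mathcal M_\star(T)$. It contains all the monomials that index the columns, so $\mathcal M_\star(T)$ has full column rank and $(iii)$ fails. \qed

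\end{document}
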